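# A sharp quasilocality threshold for the Widom–Rowlinson model in a Boolean environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnel, Külske and Zass studied the joint law of a subcritical Boolean environment and the Widom–Rowlinson model on it. For bounded radii they found a quasilocal Papangelou intensity at small activity, and they excluded locally robust ones at large activity. We prove that a single threshold separates the two regimes. It depends only on the dimension $d$, and in units of the excluded volume it equals $e+O(e^{-cd})$. We remove the robustness and subcriticality assumptions, and prove non-quasilocality for every radius law. The proof also shows that the critical activity of the homogeneous continuum Widom–Rowlinson model tends to $e$ as $d\to\infty$.

## 1. Introduction

### 1.1 The model

Let $d\ge2$ and scale the exclusion distance to $1$. Write $B(x,t)$ for an open ball, $B(x)=B(x,1)$ and $\Lambda_n=B(0,n)$. **Lebesgue measure is normalised so that $\operatorname{vol}B(x)=1$.** Our activity $z>0$ is therefore $\lambda|B_{2a}|$ in the notation of [JKZ].

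A configuration $\omega=(\omega^+,\omega^-)$ is *feasible* if particles of opposite colours are at distance at least $1$. An *activity function* is a measurable map $\mathbb R^d\to[0,z]$ with bounded support. For two such functions put

$$\Xi(f,g)=\sum_{j,k\ge0}\frac1{j!\,k!}\int f^{\otimes j}(\mathbf x)\,g^{\otimes k}(\mathbf y)\,1\{(\mathbf x,\mathbf y)\text{ feasible}\}\,d\mathbf x\,d\mathbf y,$$

and let $\mu_{f,g}$ be the associated probability measure. We abbreviate $\Xi(f)=\Xi(f,f)$ and $\Xi(A)=\Xi(z1_A)$, and likewise $\mu_f$ and $\mu_A$.

The environment $\eta$ is a Poisson process of open balls $D$, with law $\Pi$ and intensity $\beta\,dD$, where $dD=dx\,\nu(dR)$. Here $\beta>0$, and the radius law $\nu$ on $(0,\infty)$ has a finite $d$-th moment. Let $A(\eta)$ be the union of the balls. Restrictions of $\eta$ to a region refer to the centres. Set

$$K_n(d\eta,d\omega)=\Pi(d\eta)\,\mu_{A(\eta)\cap\Lambda_n}(d\omega).$$

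Let $K$ be any subsequential limit of $K_n$, tested on bounded measurable functions of $(\eta,\omega\cap\Lambda_k)$, $k\ge1$. Such limits exist by weak-* compactness, because these marginals have densities at most $e^{2z\operatorname{vol}\Lambda_k}$ with respect to Poisson measures. For a subcritical environment, $K$ is the joint measure of [JKZ].

Let $\pi_D$ be the law of two independent Poisson processes of intensity $z$ in $D$. A measurable function $\rho\ge0$ is a *Papangelou intensity* of $K$ if, for all measurable $G\ge0$,

$$\int K(d\eta,d\omega)\sum_{D\in\eta}G(D,\omega\cap D,\eta\setminus\{D\},\omega\setminus D)=\int dD\,\pi_D(d\sigma)\,K(d\eta,d\omega)\,(G\rho)(D,\sigma,\eta,\omega).\tag{1}$$

This is the generalised GNZ equation of [JKZ, Section 4] in reduced form. As there, $\rho$ is *quasilocal* if, for every $(D,\sigma,\eta,\omega)$,

$$\sup\big\{|\rho(D,\sigma,\eta',\omega')-\rho(D,\sigma,\eta,\omega)|:\ (\eta',\omega')=(\eta,\omega)\text{ on }\Lambda_n\big\}\longrightarrow0 .$$

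We call $K$ quasilocal if it has a quasilocal Papangelou intensity. We say that $\nu$ has *small radii* if $\nu((0,t))>0$ for all $t>0$.

### 1.2 Previous results

The main theorem of [JKZ] assumes a subcritical environment with small radii, and has two parts.

- For large $z$, no quasilocal Papangelou intensity is also *locally robust*, which is an additional continuity condition under small motions of the balls.
- For bounded radii and small $z$, $K$ is quasilocal.

Intermediate activities are not treated. The authors expect their theorem to extend to deterministic radii and supercritical environments. I know of no later improvement. The mechanism, joining two large clusters far away, comes from work on the diluted Ising model [EMSS].

For the homogeneous model on $\mathbb R^d$, let $z_c(d)$ be the infimum of the activities with more than one Gibbs measure. Ruelle [R] proved $z_c<\infty$; see also [CCK, DH]. The recursion of Michelen and Perkins [MP1, MP2] gives $z_c\ge e$. For one-species hard spheres, the analogous bound was recently improved by a factor exponential in $d$ [G+]. For the related hard-core model on $\mathbb Z^d$, Hadas and Peled [HP] determined the critical fugacity up to a logarithmic factor. I know of no earlier upper bound on $z_c(d)$ that stays bounded as $d\to\infty$.

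### 1.3 New results

**Theorem 1 (sharp threshold).** For every $d\ge2$ there is $z_*(d)\in[e,\infty)$ with the following property. For every $\beta>0$ and every boundedly supported $\nu$ with small radii,

$$K\text{ is quasilocal if }z<z_*(d),\qquad K\text{ is not quasilocal if }z>z_*(d).$$

Moreover, $z_*(d)\le e+e^{-d/5000}$ for all large $d$.

**Theorem 2 (arbitrary radii).** Let $\beta>0$ and $\nu$ be arbitrary.

1. If $\nu$ has bounded support and $z<z_*(d)$, then $K$ is quasilocal.
2. $K$ is not quasilocal if $z\ge z_0(d)$. For each $Z>e$, it is also not quasilocal if $d\ge d_0(Z)$ and $e+e^{-d/5000}\le z\le Z$. The finite constants $z_0(d)$ and $d_0(Z)$ do not depend on $\beta$ or $\nu$.
3. If $\nu$ has unbounded support, then $K$ is not quasilocal for any $z>0$.

**Theorem 3 (homogeneous model).** If $d\ge d_0(Z)$ and $e+e^{-d/5000}\le z\le Z$, the homogeneous model has more than one Gibbs measure. Hence $e\le z_c(d)\le e+e^{-d/5000}$ for all large $d$.

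The negative statements exclude every version of $\rho$, robust or not. The lower bound $e$ is an application of the Michelen–Perkins method and is not claimed as new. I do not decide quasilocality at $z=z_*$, or whether $z_*=z_c$ in a fixed dimension.

## 2. Standard facts

Let $Pu(x)=\int_{B(x)}u$. This is a self-adjoint Markov operator. If $0\le u\le z$, then $Pu$ is $dz$-Lipschitz.

Put $h_\xi(x)=1\{\xi\cap B(x)=\emptyset\}$ and $h^\pm=h_{\omega^\mp}$, so that $h^\pm(x)$ indicates that a particle of colour $\pm$ can be added at $x$. Let $w^\pm_{f,g}(x)=\mu_{f,g}(h^\pm(x))$ and $w_f=w^\pm_{f,f}$.

**(F1) Conditional laws.** Under $\mu_{f,g}$, given $\omega^-$, the process $\omega^+$ is Poisson with intensity $fh^+$. Given $\omega^+$, the process $\omega^-$ is Poisson with intensity $gh^-$.

Differentiating the series along an affine path gives

$$\frac{d}{dt}\log\Xi(f_t,g_t)=\int\big(\dot f_t\,w^+_{f_t,g_t}+\dot g_t\,w^-_{f_t,g_t}\big).\tag{2}$$

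Since $w^+_{f,g}=\mu_{f,g}(e^{-P(gh^-)})$, and similarly for $w^-$, it follows that

$$|\log\Xi(f,g)-\log\Xi(f',g')|\le\|f-f'\|_*+\|g-g'\|_*,\tag{3}$$

where

$$\|\varphi\|_*:=\sup_{0\le u\le z}\Big|\int\varphi\,e^{-Pu}\Big|\le\|\varphi\|_1.$$

The quantities $w_f(x)$ and $\mu_f(h^+(x)h^\pm(y))$ are ratios of partition functions. By (3), they are **uniformly continuous** in $(f,x,y)$, with the $L^1$ distance on $f$.

**(F2) Monotonicity.** Order configurations by adding plus particles and deleting minus particles. Then $\mu_{f,g}$ increases stochastically with $f$ and decreases with $g$. Indeed, alternately resampling the two colours by (F1) defines an ergodic chain, and these chains can be coupled monotonically.

**(F3) Clusters** [CCK]. Join particles at distance less than $1$. Write $X\leftrightarrow Y$ if some cluster has a particle in each of $X$ and $Y$. Under $\mu_f$, given the positions, the clusters have independent fair colours.

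At most $3^d$ clusters have a particle in a given unit ball. So the uncoloured process has conditional intensity at least $c_df$, where $c_d=2^{1-3^d}$. It therefore dominates the Poisson process of intensity $c_df$ [GK]. If $f=z$ on $X$ and $H$ is an increasing event for the uncoloured process, inserting one particle gives

$$\mu_f(H,\ \omega\cap X\ne\emptyset)\ge\frac m{1+m}\,\mu_f(H),\qquad m=c_dz\operatorname{vol}X.\tag{4}$$

**(F4) Peierls bound.** Consider a rectangle in $\mathbb Z^2$ with side ratio at most $3$. Suppose that every set $T$ of sites is entirely bad with probability at most $p^{|T|}$. Then any two given sites are joined in the rectangle by a nearest-neighbour path of good sites, with probability tending to $1$ as $p\to0$. The convergence is uniform in the rectangle and the sites. Indeed, failure requires a $*$-connected set of $k\ge1$ bad sites within distance $Ck$ of one of the two sites.

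**(F5) Concentration** [W]. Let $F$ be a function of a Poisson process of total intensity at most $M$. Suppose that adding a point changes $F$ by at most $C$. Then, for $0<t\le1$,

$$\mathbb P(|F-\mathbb EF|>tCM)\le2e^{-t^2M/4}.$$

## 3. Discontinuities cannot be removed

With $A_n=A(\eta)\cap\Lambda_n$, put

$$r_n(D,\eta)=\frac{\Xi(A_n)}{\Xi(A_n\cup D)}\in[e^{-2z\operatorname{vol}D},1].$$

Let $E$ be the set of pairs $(D,\eta)$ for which $r=\lim r_n$ exists. Suppose $\zeta\subset\eta$ is finite and all other balls of $\eta$ are at distance at least $1$ from $A(\zeta)\cup D$. By factorisation, $(D,\eta)\in E$ and $r(D,\eta)=r(D,\zeta)$.

Let $\chi(D,\sigma,\omega)$ indicate that $\sigma$ is a feasible configuration in $D$, that $\omega\cap D=\emptyset$, and that $\sigma$ has no conflict with $\omega$. It depends locally on $\omega$.

**Lemma 4.** Equation (1) holds with $\rho_0=\beta e^{2z\operatorname{vol}D}\chi\,r$ for all $G$ vanishing off $E$. Consequently, every Papangelou intensity equals $\rho_0$ almost everywhere on $E$.

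*Proof.* Let $D\subset\Lambda_n$. Under $\mu_{A_n\cup D}$, the pair $(\omega\cap D,\omega\setminus D)$ has density $e^{2z\operatorname{vol}D}\chi r_n$ with respect to $\pi_D\otimes\mu_{A_n}$. The Mecke formula thus gives (1) for $K_n$ and such $D$, with $r_n$ in place of $r$.

Take $G$ bounded, local in $\omega$, and vanishing unless $D\subset\Lambda_k$ and $(D,\eta)\in E$. All $K_n$ have $\eta$-marginal $\Pi$. The sum on the left of (1) is bounded by a $\Pi$-integrable function of $\eta$, so the left side converges along the subsequence. On the right, dominated convergence lets us replace $r_n$ by $r$, and we then pass to the limit. A monotone class argument gives all $G$. The last claim is uniqueness of Radon–Nikodym derivatives. ∎

Call a ball *admissible* if its radius is positive and lies in $\operatorname{supp}\nu$. A **witness** consists of an admissible ball $D$, a locally finite family $\eta$ of admissible balls, and finite families $\zeta_n,\zeta_n'$ of admissible balls, such that:

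- on each bounded set, $\zeta_n$ and $\zeta_n'$ eventually agree with $\eta$;
- $\limsup_n|\log r(D,\zeta_n)-\log r(D,\zeta_n')|>0$.

**Lemma 5.** If a witness exists, then $K$ is not quasilocal.

*Proof.* After passing to a subsequence, $\zeta_n$ and $\zeta'_n$ agree with $\eta$ on $\Lambda_{n+1}$, and the two logarithms differ by at least some $c>0$. Put $\varepsilon=c/(100z)$. By (3), perturbing the balls with total symmetric difference at most $2\varepsilon$ changes $\log r$ by less than $c/4$.

Let $\rho$ be a Papangelou intensity. Conditionally on the environment, $\Lambda_n$ is empty of particles with $K$-probability at least $e^{-2z\operatorname{vol}\Lambda_n}$. So by Lemma 4, almost every $(D',\eta')\in E$ with $D'\subset\Lambda_n$ has the following property:

$$\rho(D',\emptyset,\eta',\omega)=\beta e^{2z\operatorname{vol}D'}r(D',\eta')\quad\text{for some }\omega\text{ with }\omega\cap\Lambda_n=\emptyset.\tag{5}$$

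We now randomise the witness. Replace $D$ and each ball of $\eta$ by an independent ball, drawn from $dD$ conditioned on a small neighbourhood of the original. Choose the neighbourhoods so that centres move by less than $1$ and the symmetric differences have total volume at most $\varepsilon$. Call the result $(\tilde D,\tilde\eta)$.

For each $n$, the law of $(\tilde D,\tilde\eta_{\Lambda_n})$ is absolutely continuous with respect to $dD\otimes\Pi_{\Lambda_n}$. By Fubini's theorem we can therefore fix a realisation, with admissible balls, such that the following holds for all large $n$. For $\Pi$-almost every $\xi$ outside $\Lambda_n$, the pair $(\tilde D,\tilde\eta_{\Lambda_n}\cup\xi)$ satisfies (5) whenever it lies in $E$.

Obtain $\tilde\zeta_n$ from $\zeta_n$ by replacing the balls centred in $\Lambda_{n+1}$ by their randomised versions. It agrees with $\tilde\eta$ on $\Lambda_n$. With positive probability, $\tilde\eta_{\Lambda_n}\cup\xi$ consists of an $\varepsilon$-perturbation of $\tilde\zeta_n$, together with balls at distance more than $1$ from that perturbation and from $\tilde D$. This uses admissibility and the finite $d$-th moment of $\nu$. The same holds for $\zeta_n'$.

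Thus $\rho(\tilde D,\emptyset,\cdot,\cdot)$ takes two values on configurations agreeing with $(\tilde\eta,\emptyset)$ on $\Lambda_n$, both at least $\beta$ and with ratio at least $e^{c/2}$. Since $n$ is arbitrarily large, $\rho$ is not quasilocal. ∎

*Proof of Theorem 2(3).* Fix an admissible $D$. Take $\eta=\zeta_n=\emptyset$, and let $\zeta_n'$ consist of one admissible ball that contains $D$ and is centred outside $\Lambda_n$. Then $r(D,\zeta_n)=1/\Xi(D)<1=r(D,\zeta_n')$, so this is a witness. ∎

## 4. The sharp threshold

Define

$$m_z(n)=\sup\{|w_f(0)-w_{f'}(0)|:\ f,f'\le z\text{ activity functions with }f=f'\text{ on }\Lambda_n\}.$$

Say that $(\mathrm M_z)$ holds if $m_z(n)\to0$. Since $m_z(n)$ increases with $z$, the number

$$z_*(d)=\sup\{z:(\mathrm M_z)\text{ holds}\}$$

separates the activities where $(\mathrm M_z)$ holds from those where it fails.

**Proposition 6.** If $(\mathrm M_z)$ holds and $\nu$ has bounded support, then $K$ is quasilocal.

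*Proof.* Let $D\subset\Lambda_j$, and let $A,A'$ be bounded sets that agree on $\Lambda_k$, where $k>j$. By (2),

$$\Big|\log\frac{\Xi(A\cup D)}{\Xi(A)}-\log\frac{\Xi(A'\cup D)}{\Xi(A')}\Big|\le2z\operatorname{vol}(D)\,m_z(k-j).$$

So $r$ exists everywhere, and $\rho_0$ is a Papangelou intensity by Lemma 4. Let $R=\sup\operatorname{supp}\nu$, and modify $\rho_0$ on a null set so that it ignores balls of $\eta$ with radius above $R$. The balls centred outside $\Lambda_n$ then do not affect the substrate in $\Lambda_{n-R}$. The displayed bound gives quasilocality. ∎

**Proposition 7.** If $(\mathrm M_z)$ fails and $\nu$ has small radii, then a witness exists.

*Proof.* Take $f_n=f_n'$ on $\Lambda_n$ with $|w_{f_n}(0)-w_{f_n'}(0)|$ bounded away from zero. Let $D$ be a small admissible ball centred at $0$. For $f$ vanishing on $D$, put

$$H(f)=\log\Xi(f+z1_D)-\log\Xi(f).$$

By (2) and uniform continuity, $H(f1_{D^c})=2z\operatorname{vol}(D)\,(w_f(0)+o(1))$ as $D$ shrinks, uniformly in $f$. Fix $D$ small enough and set $f_n,f_n'$ to zero on $D$. Then $|H(f_n)-H(f_n')|\ge c$ for some $c>0$ and all $n$. Also $|H(f)-H(g)|\le4\|f-g\|_*$ by (3).

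*A common limit.* Along a subsequence, $f_n$ converges weak-* in $L^\infty$ to some $f$. The functions $e^{-Pu}$ are uniformly bounded and Lipschitz. By the Arzelà–Ascoli theorem, $\|(f_n-f)1_{\Lambda_k}\|_*\to0$ along this subsequence for each $k$. Choose $n\ge k$ making this norm at most $c/32$. Replacing both $f_n$ and $f_n'$ by $f$ on $\Lambda_k$ gives functions $g_k,g_k'$ with $|H(g_k)-H(g_k')|\ge3c/4$.

*Approximation by balls.* Let $g$ be an activity function vanishing outside a bounded open set $O$. Then $g$ is a $\|\cdot\|_*$-limit of functions $z1_{A(\zeta)}$, with $\zeta$ a finite family of admissible balls in $O$. To see this, cut $O$ by a fine grid. In each piece, place small balls whose union has volume close to $z^{-1}$ times the integral of $g$ over that piece. The Lipschitz bound on $e^{-Pu}$ gives the claim.

Enumerate the open unit lattice cubes, with $\overline D$ removed, as $O_1,O_2,\dots$ For each $j$ and each activity function on $O_j$, fix such an approximation with error at most $2^{-j}c/32$. Use the empty family for the zero function. Apply these same choices, piece by piece, to $f$, $g_k$ and $g_k'$, and call the results $\eta$, $\zeta_k$ and $\zeta_k'$.

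The three families agree on $\Lambda_{k-\sqrt d}$ and avoid $D$. For finite families avoiding $D$ we have $-\log r(D,\zeta)=H(z1_{A(\zeta)})$. Hence $|\log r(D,\zeta_k)-\log r(D,\zeta_k')|\ge c/2$. ∎

For bounded support and small radii, quasilocality of $K$ is therefore *equivalent* to $(\mathrm M_z)$. It remains to locate $z_*$.

**Lemma 8** (after [MP1, MP2])**.** We have $z_*\ge e$ and $z_c\ge e$.

*Proof.* Put $g_t=g(1-t1_{B(x)})$. By (2),

$$w^+_{f,g}(x)=\frac{\Xi(f,g_1)}{\Xi(f,g)}=\exp\Big(-\int_0^1dt\int_{B(x)}g\,w^-_{f,g_t}\Big).$$

Thus $\sqrt{w^+}=\exp(-\frac12\|\sqrt{w^-}\|^2)$, with an $L^2$ norm for a measure of mass at most $z$. The map $t\mapsto e^{-t^2/2}$ is $e^{-1/2}$-Lipschitz.

By induction, changing $(f,g)$ outside $B(x,n)$ changes $\sqrt{w^\pm(x)}$ by at most $(z/e)^{n/2}$. This gives $(\mathrm M_z)$ for $z<e$. Boundary conditions only lower the activities near the boundary. So for $z<e$, (2) also shows that they do not affect void probabilities in the infinite-volume limit, which gives uniqueness. ∎

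## 5. Long-range order destroys quasilocality

For $v\in\mathbb Z^2\subset\mathbb R^d$, let $Q_v=Lv+[-L/2,L/2]^d$. Consider two rectangles joined by one distant site:

$$S_n=\{v:\ 1\le|v_1|\le n,\ |v_2|\le n\}\cup\{(0,n)\}.$$

Say that $(\mathrm O_z)$ holds if there is $L\ge4$ such that

$$\mu_f\big(Q_{(1,0)}\leftrightarrow Q_{(-1,0)}\big)\ge\tfrac12$$

for every $n$ and every activity function $f$ equal to $z$ on the $L/4$-neighbourhood of $\bigcup_{v\in S_n}Q_v$.

**Lemma 9.** $(\mathrm O_z)$ holds for all $z\ge z_0(d)$.

*Proof.* Take $L=4$. Call a cell good if each of its points is within $1/5$ of a particle in that cell. The particles of adjacent good cells lie in one cluster. By (F3), the good cells dominate a Bernoulli field whose density tends to $1$ as $z\to\infty$. Apply (F4) in the two rectangles. ∎

**Proposition 10.** If $(\mathrm O_z)$ holds, then a witness exists for every $\nu$.

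*Proof.* Fix a positive $R\in\operatorname{supp}\nu$. All environment balls below have radius $R$. Let $x_\pm=\pm e_1/2$, and let $D_\pm$ be centred at $\pm(\frac12+R)e_1$.

Choose a locally finite family $\eta$ of balls in $\{|x_1|>3/4\}$ that covers $\{|x_1|\ge1\}$. Let $\zeta_n$ consist of those meeting $[-2nL,2nL]^d$. Form $\zeta_n'$ by adding finitely many balls that cover the $L/4$-neighbourhood of $Q_{(0,n)}$ and are centred in it. Put

$$W_n=A(\zeta_n)\cup D_+\cup D_-,\qquad W_n'=A(\zeta'_n)\cup D_+\cup D_-.$$

*Step 1: an observable that detects the bridge.* Let $k\le2\cdot3^d$ count the clusters with a particle in $B(x_+)\cup B(x_-)$. By (F3),

$$F(A):=\mu_A\big(h^+(x_+)h^+(x_-)-h^+(x_+)h^-(x_-)\big)=\mu_A\big(2^{-k};\,B(x_+)\leftrightarrow B(x_-)\big).$$

Since $W_n\subset\{|x_1|>1/2\}$, we have $F(W_n)=0$.

For $W_n'$, start from the event in $(\mathrm O_z)$. Partition the set $\{1\le|x_1|\le3L/2\}\times[-L/2,L/2]^{d-1}$ into finitely many boxes of diameter below $1/5$, and apply (4) to each box. When all of them are occupied, the connection extends to $B(x_+)$ and $B(x_-)$. Hence $\inf_nF(W_n')>0$.

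*Step 2: measuring $F$ by adding balls.* Suppose that no witness exists. Then, for every finite family $\tau$ and every ball $D$,

$$\log r(D,\zeta_n\cup\tau)-\log r(D,\zeta_n'\cup\tau)\longrightarrow0.\tag{6}$$

For disjoint bounded sets $A,X,Y$, put $f_{st}=z(1_A+s1_X+t1_Y)$. Differentiating the partition function gives

$$\log\frac{\Xi(A\cup X)}{\Xi(A)}=2z\int_0^1ds\int_Xw_{f_{s0}},\qquad
\log\frac{\Xi(A\cup X\cup Y)\,\Xi(A)}{\Xi(A\cup X)\,\Xi(A\cup Y)}=z^2\int_{[0,1]^2}ds\,dt\int_{X\times Y}J_{f_{st}},\tag{7}$$

where

$$J_f(x,y)=2\mu_f(h^+(x)h^+(y))+2\cdot1_{\{|x-y|\ge1\}}\,\mu_f(h^+(x)h^-(y))-4w_f(x)w_f(y).$$

We can make $X$ and $Y$ tiny even though $R$ is fixed. Let $x$ lie on the boundary of a ball $D$, and let $y\in\overline D\setminus\{x\}$. For small $t>0$, the translate $D+t(y-x)$ contains $y$, while its closure misses $x$. By compactness, for any $\varepsilon>0$, finitely many translates by vectors shorter than $\varepsilon$ cover $\overline D\setminus B(x,\varepsilon)$ and miss a neighbourhood of $x$.

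Fix $\iota\in\{-1,1\}$ and a small $\varepsilon$. Translate $(D_\pm,x_\pm)$ by $\pm2\iota\varepsilon e_1$ to get $(\tilde D_\pm,\tilde x_\pm)$. Apply the construction to both pairs, and let $\tau$ be the resulting family.

For large $n$, adding $\tilde D_\pm$ to $\zeta_n\cup\tau$ or to $\zeta_n'\cup\tau$ enlarges the substrate by the same set $X_\pm\subset B(\tilde x_\pm,\varepsilon)$. This set has positive volume and does not depend on $n$. All distances between $X_+$ and $X_-$ exceed $1$ if $\iota=1$, and are below $1$ if $\iota=-1$. The substrates involved differ from $W_n$, respectively $W_n'$, by volume $O(\varepsilon)$.

Apply (6) to the left sides of (7), with $\{X,Y\}=\{X_+,X_-\}$, and divide by the relevant volumes. Let $n\to\infty$ and then $\varepsilon\to0$, using uniform continuity. For each of the following quantities, the difference between its values on $W_n$ and $W_n'$ tends to zero:

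- $w(x_+)$ and $w(x_-)$, by the first identity;
- $\mu(h^+(x_+)h^+(x_-))$, by the second identity with $\iota=-1$;
- $\mu(h^+(x_+)h^-(x_-))$, by the second identity with $\iota=1$.

So $F(W_n')-F(W_n)\to0$, contradicting Step 1. ∎

## 6. Long-range order just above $e$

Fix $Z>e$. In this section $c,C>0$ depend only on $Z$, the dimension is large, and

$$\theta=e^{-d/5000},\qquad\varepsilon=\theta^{20},\qquad e+\theta\le z\le Z.$$

We approximate the model on a region by a mean-field functional, keeping the outside exact. A rearrangement then shows that interfaces in the region are unlikely, whatever the symmetric environment outside it.

### 6.1 The two mean-field phases

Put $s(p)=p(1-\log(p/z))$ and $\phi(p,q)=s(p)+s(q)-pq$.

**Lemma 11.** There are $0<a<b\le z$ with $a=ze^{-b}$, $b=ze^{-a}$ and $b-a\ge\theta$ such that, for all $p,q\in[0,z]$,

$$\phi(b,a)-\phi(p,q)\ge c\theta^2\big[\mathsf d(p)^2+(p+q-a-b)^2\big],\tag{8}$$

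where $\mathsf d(p)=\min(|p-a|,|p-b|)$.

*Proof.* Put $a=\delta/(e^\delta-1)$ and $b=a+\delta$. Then $z(\delta):=ae^b=be^a$ is smooth and even, with $z(0)=e$ and $z(\delta)\ge\delta$. So $z=z(\delta)$ for some $\delta\in(0,Z]$. The bound $\theta\le z-e\le C\delta^2$ gives $\delta\ge\theta$.

Let $\psi(p)=\max_q\phi(p,q)=s(p)+ze^{-p}$. Since $\partial_q^2\phi\le-1/z$ on $(0,z]$,

$$\psi(p)-\phi(p,q)\ge c\,(q-ze^{-p})^2.$$

We have $\psi(a)=\psi(b)=\phi(b,a)$ and $\psi'(a)=\psi'(b)=0$. Hence

$$\phi(b,a)-\psi(p)=(p-a)^2(p-b)^2\,\Theta(\delta,p).$$

Here $-\Theta$ is a fourth divided difference of $\psi$, so $\Theta$ is jointly continuous for $\delta,p\ge0$. The function $\psi''(p)=(zpe^{-p}-1)/p$ has at most two zeros, counted with multiplicity. By Rolle's theorem $\Theta$ never vanishes, even at $\delta=0$. It is positive because $\psi(p)\to-\infty$ as $p\to\infty$.

Thus $\Theta\ge c$ on $[0,Z]^2$, which gives $\phi(b,a)-\psi(p)\ge c\delta^2\mathsf d(p)^2$. Finally, $|p+q-a-b|\le|q-ze^{-p}|+C\mathsf d(p)$. ∎

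### 6.2 Mean-field approximation

The covering argument here follows the idea of nonlinear large deviations [CD, A].

Write $\Gamma_t$ for the closed $t$-neighbourhood of a compact set $\Gamma$. Fix $V\ge\max(\operatorname{vol}\Gamma_2,\varepsilon^{-3})$, and write $X\approx Y$ for $|X-Y|\le C\varepsilon V$.

**Lemma 12.** There is a set $\mathcal N$ of at most $e^{\varepsilon^2V}$ functions $\Gamma_1\to[0,z]$ such that every $Pu$ with $0\le u\le z$ is within $C\varepsilon V$ of $\mathcal N$ in $L^1(\Gamma_1)$.

Moreover, let $\xi$ be Poisson with intensity $\varrho\le z$, let $0\le\varphi\le z1_{\Gamma_1}$, and put $\Delta=\varphi\,(h_\xi-e^{-P\varrho})$. With probability at least $1-e^{-\varepsilon^2V}$, simultaneously for all $\hat u\in\mathcal N$,

$$\|\Delta\|_*\approx0,\qquad\|P\Delta\|_1\approx0,\qquad\int\Delta\hat u\approx0,\qquad\sum_{y\in\xi\cap\Gamma}\hat u(y)\approx\int_\Gamma\varrho\hat u.$$

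*Proof.* The convolution kernel of $P^2$ is $k(y)=\operatorname{vol}(B(0)\cap B(y))$. It has integral $1$, and $k(y)\le(1-|y|^2/4)_+^{d/2}$. Splitting at $|y|=1/2$ gives

$$\int k^2\le2^{-d}+(15/16)^{d/2}\le\varepsilon^7.$$

So the fourth powers of the singular values of the contraction $1_{\Gamma_1}P=1_{\Gamma_1}P1_{\Gamma_2}$ sum to at most $\varepsilon^7V$. At most $\varepsilon^3V$ singular values exceed $\varepsilon$.

In the span of the corresponding left singular vectors, take a $z\varepsilon\sqrt V$-net of the ball of radius $z\sqrt V$, with at most $(3/\varepsilon)^{\varepsilon^3V}\le e^{\varepsilon^2V}$ points. Since $\|u1_{\Gamma_2}\|_2\le z\sqrt V$, this net approximates every $Pu$ within $2z\varepsilon\sqrt V$ in $L^2(\Gamma_1)$, and hence within $2z\varepsilon V$ in $L^1(\Gamma_1)$. Truncate its elements to $[0,z]$ to obtain $\mathcal N$.

Apply (F5) to $\int\Delta\hat u$, to $\int\Delta e^{-\hat u}$ and to $\sum_{\xi\cap\Gamma}\hat u$. Each depends only on $\xi\cap\Gamma_2$ and has increments at most $C$. Take a union bound over $\mathcal N$. The net property then gives $\int\Delta\,Pu\approx0$ and $\int\Delta\,e^{-Pu}\approx0$ for all $0\le u\le z$. These imply the two norm bounds. ∎

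A *profile* is an activity function vanishing outside $\Gamma$.

**Lemma 13.** Let $f,g$ be activity functions with $\inf_\Gamma g>0$. For a profile $q$, put

$$\Psi(q)=\int_\Gamma q\,(1-\log(q/g))+\log\Xi(fe^{-Pq},g1_{\Gamma^c}).$$

Then $\sup\Psi\approx\log\Xi(f,g)$. With $\mu_{f,g}$-probability at least $1-3e^{-\varepsilon^2V}$, the random profile $q=g1_\Gamma e^{-P(fh^+)}$ satisfies $\Psi(q)\approx\sup\Psi$.

*Proof.* Write $\Xi=\Xi(f,g)$, and use the reference measure $\sum_k(g1_\Gamma\,dy)^{\otimes k}/k!$. The process $\xi=\omega^-\cap\Gamma$ has density $e^{G(\xi)}/\Xi$, where $G(\xi)=\log\Xi(fh_\xi,g1_{\Gamma^c})$. The Poisson process of intensity $q$ has density

$$\mathsf D_q(\xi)=e^{-\int q}\prod_{y\in\xi}\frac{q(y)}{g(y)}.$$

*Upper bound on $\Psi$.* Under that Poisson law, Jensen's inequality gives

$$\log\Xi\ge\mathbb E[G-\log\mathsf D_q]=\mathbb EG+\int_\Gamma q(1-\log(q/g)).$$

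By (3), $G(\xi)$ differs from $\log\Xi(fe^{-Pq},g1_{\Gamma^c})$ by at most $\|f(h_\xi-e^{-Pq})\|_*$. This norm is always at most $zV$, so by Lemma 12 its mean is at most $C\varepsilon V$. Thus $\Psi(q)\le\log\Xi+C\varepsilon V$ for every profile.

*The random profile.* Sample $\omega$ from $\mu_{f,g}$. Put $u=P(fh^+)$, $q=g1_\Gamma e^{-u}$ and $q'=g1_\Gamma h^-$.

Given $\omega^-$, apply Lemma 12 to $\omega^+$ with $\varphi=g1_\Gamma$. It gives $\|P(q'-q)\|_1\approx0$ and $\int q'\hat u\approx\int q\hat u$. Given $\omega^+$, apply it to $\xi$, which is Poisson with intensity $q'$, with $\varphi=f1_{\Gamma_1}$. Together with (3), the two applications show that, outside an event of probability $2e^{-\varepsilon^2V}$,

$$G(\xi)\approx\log\Xi(fe^{-Pq},g1_{\Gamma^c}),\qquad\sum_{y\in\xi}\hat u(y)\approx\int q\hat u\quad\text{for all }\hat u\in\mathcal N.$$

Put $\hat q=g1_\Gamma e^{-\hat u}$. Each likelihood ratio $\mathsf D_{\hat q}(\xi)\,\Xi\,e^{-G(\xi)}$ has mean $1$. By Markov's inequality and a union bound, outside an event of probability $e^{-\varepsilon^2V}$,

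$$\log\Xi\le G(\xi)+\int\hat q+\sum_{y\in\xi}\hat u(y)+2\varepsilon^2V\quad\text{for all }\hat u\in\mathcal N.$$

Choose $\hat u$ close to $u$. The two middle terms on the right then sum to $\int q(1+u)=\int_\Gamma q(1-\log(q/g))$, up to $C\varepsilon V$. Hence $\log\Xi\le\Psi(q)+C\varepsilon V$. With the upper bound, this proves both claims. ∎

### 6.3 Interfaces are unlikely

**Proposition 14.** Put $\ell=2\lceil\theta^{-4}\rceil$. Let $U$ be compact, let $V\ge\max(\operatorname{vol}U_{\ell+2},\varepsilon^{-3})$, and let $f$ be any activity function equal to $z$ on $U_\ell$. With $\mu_f$-probability at least $1-3e^{-\varepsilon^2V}$,

$$\int_U\mathsf d\big(ze^{-P(fh^+)}\big)^2\le C\theta^{17}V.$$

*Proof.* Take $\Gamma=U_\ell$ and $f^o=f1_{\Gamma^c}$. For profiles $p,q$, define

$$\Phi(p,q)=\int_\Gamma\big(s(p)+s(q)\big)-\langle p,Pq\rangle+T(p,q),\qquad T(p,q)=\log\Xi(f^oe^{-Pq},f^oe^{-Pp}).$$

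Let $\Psi$ be the functional of Lemma 13 for the pair $(f,f)$. Apply that lemma, with the colours exchanged, to the pair $(fe^{-Pq},f^o)$. It gives $\Psi(q)\approx\sup_p\Phi(p,q)$, uniformly in $q$. So, with the stated probability, the random profile $q=z1_\Gamma e^{-P(fh^+)}$ admits a profile $p$ with

$$\Phi(p,q)\ge\sup\Phi-C\varepsilon V.\tag{9}$$

The rest of the proof is deterministic.

*Step 1: rearrangement.* Put $\bar p=\max(p,q)$, $\bar q=\min(p,q)$ and $m=(q-p)_+$. We claim that $\Phi(\bar p,\bar q)\ge\Phi(p,q)$. The first term of $\Phi$ is unchanged, and

$$\langle p,Pq\rangle-\langle\bar p,P\bar q\rangle=\langle(p-q)_+,Pm\rangle\ge0.$$

The derivative of $T$ in the direction $(m,-m)$ is the mean of the increasing observable $\sum_{\omega^+}Pm-\sum_{\omega^-}Pm$. By (F2), this derivative increases with the first argument of $T$ and decreases with the second.

Adding $(m,-m)$ takes $(p,q)$ to $(\bar p,\bar q)$, and takes $(\bar q,\bar p)$ to $(q,p)$. Since $p\ge\bar q$ and $q\le\bar p$, integration along these two segments gives

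$$T(\bar p,\bar q)-T(p,q)\ge T(q,p)-T(\bar q,\bar p).$$

As $T$ is symmetric, $T(\bar p,\bar q)\ge T(p,q)$. This proves the claim, so $(\bar p,\bar q)$ also satisfies (9).

*Step 2: comparison with a pure phase.* Put $\alpha=(\bar p-b)1_\Gamma$, $\gamma=(\bar q-a)1_\Gamma$ and $I(t)=\int_{U_t}(\alpha^2+\gamma^2)$. For $1\le t\le\ell-1$, let $\alpha_t=\alpha1_{U_t}$ and $\gamma_t=\gamma1_{U_t}$.

Replace $(\bar p,\bar q)$ by $(b,a)$ on $U_t$. This leaves $T$ unchanged, since $U_{t+1}\subset\Gamma$. Expanding the remaining terms shows that $\Phi$ increases by

$$\mathcal E+\langle\alpha_t,P(\gamma-\gamma_t)\rangle+\langle\gamma_t,P(\alpha-\alpha_t)\rangle,$$

where

$$\mathcal E=\iint_{|x-y|<1}\big[\phi(b,a)-\phi(b+\alpha_t(x),\,a+\gamma_t(y))\big]\,dx\,dy.$$

The two inner products involve only points of $U_{t+1}\setminus U_{t-1}$. Hence (9) gives

$$\mathcal E\le C\varepsilon V+I(t+1)-I(t-1).\tag{10}$$

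*Step 3: a lower bound on $\mathcal E$.* Put $\sigma=\alpha_t+\gamma_t$. One-dimensional projections of the uniform law on a ball are symmetric and unimodal. So the Fourier multiplier of $P$ is a mixture of values of $(\sin x)/x$, and $P\ge-\frac12$. Therefore

$$\|\sigma\|_2^2\le\iint_{|x-y|<1}(\sigma(x)+\sigma(y))^2\le4\iint_{|x-y|<1}(\alpha_t(x)+\gamma_t(y))^2.$$

By (8), $\mathcal E\ge c\theta^2\int_{U_t}(\mathsf d(\bar p)^2+\sigma^2)$.

On $U_t$ we have $|\alpha|\le\mathsf d(\bar p)+|\sigma|$. This is clear where $\bar p\ge(a+b)/2$. Elsewhere, $\bar q\le\bar p$ gives $b-\bar p\le(\bar p-a)+(a+b-\bar p-\bar q)$. Also $|\gamma|\le|\alpha|+|\sigma|$. Thus $\mathcal E\ge c\theta^2I(t)\ge\theta^3I(t-1)$.

*Step 4: iteration.* We use the hole-filling device from elliptic regularity. Step 3 and (10) give

$$(1+\theta^3)\,I(t-1)\le I(t+1)+C\varepsilon V.$$

Iterating over $t=1,3,\dots,\ell-1$, and using $I(\ell)\le CV$, we get

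$$I(0)\le CV(1+\theta^3)^{-\ell/2}+C\theta^{-3}\varepsilon V\le C\theta^{17}V.$$

Since $q(x)\in\{\bar p(x),\bar q(x)\}$, we have $\mathsf d(q)^2\le\alpha^2+\gamma^2$ on $U$. ∎

### 6.4 The Peierls argument

**Proposition 15.** Under the assumptions of this section, $(\mathrm O_z)$ holds, and the homogeneous model has more than one Gibbs measure.

*Proof.* Take $L=\theta^{-6}$. Then $\ell\le L/4$ and $V_0:=\operatorname{vol}Q_v\ge(L/2)^d\ge\varepsilon^{-3}$. The $(\ell+2)$-neighbourhood of a cell has volume at most $2V_0$. We consider only cells on whose $L/4$-neighbourhood $f=z$.

Put $u=P(fh^+)$ and $q=ze^{-u}$. Call $Q_v$ *bad* if $\int_{Q_v}\mathsf d(q)^2>\theta^{16}V_0$. Apply Proposition 14 to a union of $k$ cells, with $V=2kV_0$. The probability that they are all bad is at most $(3e^{-2/\varepsilon})^k$, so (F4) applies.

*Adjacent good cells are in the same phase.* Let $W$ be a good cell or the union of two adjacent good cells. The function $q$ is $Cd$-Lipschitz. If it takes the value $(a+b)/2$ on an axis-parallel chord of $W$, then the integral of $\mathsf d(q)^2$ along that chord is at least $c\theta^3/d\ge\theta^4$. In each direction, the average chord integral is at most $2L\theta^{16}=2\theta^{10}$. So such chords form a fraction at most $2\theta^6$ of all chords in that direction.

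Join two independent uniform points of $W$ by changing one coordinate at a time. Each step follows a uniformly distributed chord. The values of $q$ at the two points are therefore separated by $(a+b)/2$ with probability at most $2d\theta^6\le\theta^5$.

It follows that, for one of $t=a$ and $t=b$, the average of $|q-t|$ over $W$ is at most $C\theta^5$. Since $b-a\ge\theta$, every good cell has a well-defined type $t$, and adjacent good cells have the same type.

*The type determines the majority colour.* Let $M_v$ be the number of plus particles in $Q_v$ minus the number of minus particles there. By (F1) and (F5), with probability $1-o(1)$ as $d\to\infty$, the following hold up to errors $C\varepsilon V_0$:

$$|\omega^+\cap Q_v|=z\int_{Q_v}h^+,\qquad|\omega^-\cap Q_v|=z\int_{Q_v}h^-=\int_{Q_v}q.$$

Also $z\int_{Q_v}h^+=\int_{Q_v}u+O(dV_0/L)$. Since $u=\log(z/q)$, we have $|u-b|\le C|q-a|$ and $|u-a|\le C|q-b|$. On this event, a good cell thus satisfies

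$$M_v/V_0=\pm(b-a)+O(\theta^5),$$

with sign $+$ for type $a$ and sign $-$ for type $b$. Consequently, if two given cells are joined by a good path with probability $1-o(1)$, then

$$\mu_f(\operatorname{sgn}M_v\,\operatorname{sgn}M_{v'})\ge\tfrac12.\tag{11}$$

*Proof of $(\mathrm O_z)$.* By (F4), with probability $1-o(1)$ uniformly in $n$ and $f$, the sites $(\pm1,0)$ are joined to $(\pm1,n)$ by good paths in their rectangles, and $(0,n)$ is good. So (11) holds for $v=(1,0)$ and $v'=(-1,0)$. On the event $Q_v\not\leftrightarrow Q_{v'}$, flipping the clusters that meet $Q_v$ reverses $M_v$ and preserves $M_{v'}$. Hence the left side of (11) is at most $\mu_f(Q_v\leftrightarrow Q_{v'})$.

*Non-uniqueness.* Let $\mu$ be a subsequential local limit of $\mu_{\Lambda_n}$. It is a colour-symmetric Gibbs measure of the homogeneous model. By (F4) and (11), $\mu(\operatorname{sgn}M_0\operatorname{sgn}M_v)\ge\frac12$ for all $v\in\mathbb Z^2$, while $\mu(\operatorname{sgn}M_v)=0$. So $\mu$ is not tail trivial, and it cannot be the only Gibbs measure. ∎

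## 7. Proofs of the theorems

Proposition 6 gives Theorem 2(1). Lemma 9 and Proposition 15 give $(\mathrm O_z)$ in the two ranges of Theorem 2(2), and Proposition 10 and Lemma 5 then give non-quasilocality there. Theorem 2(3) was proved in Section 3.

Propositions 6 and 7, with Lemma 5, show that $z_*$ is the threshold in Theorem 1. Lemma 8 gives $z_*\ge e$. Comparing parts (1) and (2) of Theorem 2 gives $z_*\le z_0(d)<\infty$ for every $d\ge2$, and $z_*\le e+e^{-d/5000}$ for large $d$.

Theorem 3 follows from Proposition 15 and Lemma 8. ∎
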